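\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\G}{\mathbf G}
\newcommand{\e}{\mathrm e}
\newcommand{\ee}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The critical random Ising chain]{The mean gap and the mean end-to-end correlation of the critical random transverse-field Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
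Consider the critical quantum Ising chain of $n$ spins with free ends and with i.i.d.\ random couplings and transverse fields. In 1998 Fisher and Young predicted that the mean of its energy gap is of order $n^{1/6}\exp(-cn^{1/3})$, with an explicit $c$, and that the mean correlation of its two end spins is of order $1/n$. We prove both predictions, as exact equivalents, under moment conditions only. The disorder may have any strength and its law may be discrete.
\end{abstract}

\maketitle

\section{Introduction}

The random transverse-field Ising chain is a basic model of a quantum phase transition in a disordered medium. It is the quantum counterpart of the layered Ising model of McCoy and Wu \cite{MW}. Fisher \cite{Fisher} argued, by a strong disorder renormalization, that its critical point is governed by an infinite randomness fixed point, where averages are carried by rare samples and differ greatly from typical values. We refer to Igl\'oi and Monthus \cite{IM} for a survey. This paper concerns the two averages which describe a finite critical chain with free ends.

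The Hamiltonian acts on $(\mathbb C^2)^{\otimes n}$ by
\begin{equation}\label{ham}
H_n=-\sum_{i=1}^{n}h_i\hat\sigma_i^x-\sum_{i=1}^{n-1}J_i\hat\sigma_i^z\hat\sigma_{i+1}^z ,
\end{equation}
where $\hat\sigma^x,\hat\sigma^y,\hat\sigma^z$ denote the Pauli matrices and the pairs $(h_i,J_i)$ are positive and i.i.d. The chain is critical when the associated random walk $S_n=\sum_{i\leq n}\ln(J_i/h_i)$ is centred. We write $\sigma^2$ for the variance of $S_1$. Let $\Delta_n$ be the gap between the two lowest eigenvalues of $H_n$ and let $C_n=\langle\hat\sigma_1^z\hat\sigma_n^z\rangle$ be the end-to-end correlation in the ground state. Typically $-\ln\Delta_n$ and $-\ln C_n$ are of order $\sqrt n$. For the means, Fisher and Young \cite[eqs.\ (60) and (87)]{FY} predicted that, up to non-universal factors,
\begin{equation}\label{pred}
\E\Delta_n\approx n^{1/6}\exp\Big(-\frac32\Big(\frac{\pi^2\sigma^2n}{4}\Big)^{1/3}\Big)
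\qquad\text{and}\qquad \E C_n\approx\frac1n .
\end{equation}
(Their formula is written for $\sigma^2=2$.) The derivation rests on the renormalization procedure and is not a proof.

Several related results are known. For a continuous analogue with white noise disorder, Monthus, Oshanin, Comtet and Burlatsky \cite{MOCB} found the exponent $1/3$, and Texier \cite{Texier} computed the law and the moments of the lowest level by methods specific to white noise. On the lattice, Bovier and Faggionato \cite{BF} described the small eigenvalues of the equivalent Sinai walk on the typical scale. Precise low energy results exist for the density of states and the Lyapunov exponent of the infinite chain and of similar matrix products: see Dyson \cite{Dyson}, Kotowski and Vir\'ag \cite{KV}, Giacomin and Greenblatt \cite{GG}, De Moor, Sadel and Schulz-Baldes \cite{DSS1,DSS2}, and Collin, Giacomin, Greenblatt and Hu \cite{CGGH}. These results do not reach the events of probability $\exp(-cn^{1/3})$ which carry $\E\Delta_n$. To our knowledge neither formula in \eqref{pred} has been proved.

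Our purpose is to establish \eqref{pred} and to identify the constants. Under moment conditions we obtain the following.
\begin{itemize}
\item Mean gap: for any $q>0$, with $t_n=(\pi^2\sigma^2q^2n/4)^{1/3}$,
\[
\E\Delta_n^q\underset{n\to+\infty}{\sim}c_q\sqrt{t_n}\,\e^{-3t_n/2}.
\]
\item Small deviations: if the walk is non-arithmetic, there is a constant $\kappa$ such that, for $cn^{1/3}\leq\Gamma=o(\sqrt n)$,
\[
\P\left(\Delta_n>2\e^{-\Gamma}\right)\underset{n\to+\infty}{\sim}\frac4\pi\exp\Big(-\frac{\pi^2\sigma^2n}{8(\Gamma+\kappa)^2}\Big).
\]
\item End-to-end correlation: if fields and couplings are independent and $m_n$ is the surface magnetization, then $\E m_n\sim a/\sqrt n$ with $a>0$, and
\[
\E C_n\underset{n\to+\infty}{\sim}\frac{\pi a^2}{2n}.
\]
\end{itemize}

We now describe the method. The variable $-\ln\Delta_n$ is close to the largest rise $\max_{i\leq j\leq n}(S_j-S_i)$ of the walk, but the error in this comparison is too large to determine the power $n^{1/6}$. We use instead an exact identity: $\P(\Delta_n>2\e^{-\Gamma})$ is the probability that a Markov chain survives $n$ steps. This chain moves like $(S_n)$ inside $[0,\Gamma]$, is softly reflected near $0$ and is killed near $\Gamma$. The relevant times are $n\asymp\Gamma^3$, so the rate of killing, which is of order $\Gamma^{-2}$, is needed up to $o(\Gamma^{-3})$. We build an approximate eigenfunction from a harmonic function at one edge and an invariant measure at the other; these two kinds of objects are exchanged by Siegmund's duality \cite{Sieg76}. The use of limiting chains at the edges is taken from \cite{GG,CGGH}, and the shift $\kappa$ is of the same nature as in the corrected diffusion approximation \cite{Sieg79}. We estimate the error of the eigenfunction only after applying the Green operator of the chain. For this reason no rate of convergence is needed at the edges, and hence no density.

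For the correlation, an integral formula shows that on the relevant samples $C_n$ is asymptotically a product of two independent exponential functionals of the walk. They have the same form as the survival probability of a critical branching process in random environment, and we treat them with random walks conditioned to stay positive, as in \cite{Kozlov,GK,GLL}.

The paper is organized in the following way:
\begin{itemize}
\item Section \ref{sec-results}: Assumptions and statements.
\item Section \ref{sec-prelim}: The killed Markov chain, its occupation times and its two edges.
\item Sections \ref{sec-gap} and \ref{sec-corr}: Proofs for the gap and for the correlation, respectively.
\end{itemize}

Throughout, $c$ is a positive constant which depends on the law of the disorder and on objects already fixed, never on $n$ or $\Gamma$, and which may vary from line to line. We write $x_+=\max(x,0)$ and $\nu(f)=\int f\,d\nu$.

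\section{Notations and main results}\label{sec-results}

Let $(h_i,J_i)_{i\geq1}$ be independent copies of a pair $(h,J)$ of positive random variables. Unless stated otherwise, $h$ and $J$ may be dependent. Set
\[
\rho=\ln(J/h),\qquad \rho_i=\ln(J_i/h_i),\qquad S_0=0,\qquad S_n=\rho_1+\dots+\rho_n .
\]
By the Perron--Frobenius theorem the ground state of \eqref{ham} is unique, so $\Delta_n>0$ and $C_n$ is well defined. The first condition says that the chain is critical and disordered.

\begin{condition}\label{crit}
$\E\rho=0$ and $0<\sigma^2:=\E\rho^2<+\infty$.
\end{condition}

For the gap we need one more moment, which appears in the constant \eqref{kappa} below.

\begin{condition}\label{mom}
$\E|\ln h|^3+\E|\ln J|^3<+\infty$.
\end{condition}

We call the disorder \emph{arithmetic} if $\rho\in d\mathbb Z$ a.s.\ for some $d>0$, and then $d$ denotes the largest such number. Consider the two Markov chains on $\R$ obtained by iterating independent copies of the maps
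\begin{equation}\label{edge}
z\mapsto\tfrac12\ln\big(\e^{2(z+\rho)}+1\big)\qquad\text{and}\qquad z\mapsto\tfrac12\ln\big(\e^{2(z+\rho)}+h^{-2}\big).
\end{equation}
We show in Section \ref{sec-harm} that, under Conditions \ref{crit} and \ref{mom}, each has exactly one invariant measure whose distribution function is $x+O(1)$ as $x\to+\infty$. Call these functions $V_0$ and $V_1$. In the non-arithmetic case the limits $b_i=\lim_{x\to+\infty}(V_i(x)-x)$ exist, and we set
\begin{equation}\label{kappa}
\kappa=b_0+b_1-\frac{\E\rho^3}{6\sigma^2}.
\end{equation}

\begin{theorem}[Mean gap]\label{thm-gap}
Assume Conditions \ref{crit} and \ref{mom}, and that $\E h^\alpha<+\infty$ for some $\alpha>0$. Let $q>0$ and $t_n=(\pi^2\sigma^2q^2n/4)^{1/3}$. Then there is $K_q\in(0,+\infty)$ such that
\[
\E\Delta_n^q\underset{n\to+\infty}{\sim}2^{q+2}K_q\sqrt{\frac{2t_n}{3\pi}}\;\e^{-3t_n/2}.
\]
In the non-arithmetic case $K_q=\e^{q\kappa}$.
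\end{theorem}

The case $q=1$ is the first prediction in \eqref{pred}. The theorem covers the uniform laws used in \cite{FY}, as well as two-valued disorder. It also applies to Sinai's walk: by Lemma \ref{fermion}, $(\Delta_n/2)^2$ is the principal eigenvalue of the walk on $\{1,\dots,n\}$ which jumps from $i$ to the right at rate $J_i^2$ and to the left at rate $h_i^2$, is reflected at $n$ and is killed at $0$.

\begin{theorem}[Small deviations]\label{thm-small}
Assume Conditions \ref{crit} and \ref{mom}. Let $\Gamma=\Gamma(n)$ satisfy $\Gamma/\sqrt n\to0$ and $\liminf\Gamma/n^{1/3}>0$. In the non-arithmetic case,
\[
\P\left(\Delta_n>2\e^{-\Gamma}\right)\underset{n\to+\infty}{\sim}\frac4\pi\exp\Big(-\frac{\pi^2\sigma^2n}{8(\Gamma+\kappa)^2}\Big).
\]
In the arithmetic case, the ratio of this probability to $\exp(-\pi^2\sigma^2n/(8\Gamma^2))$ stays bounded away from $0$ and $+\infty$ for large $n$.
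\end{theorem}

The constants can be computed in Dyson's model \cite{Dyson}, where $h^2$ and $J^2$ are independent with density proportional to $t^{\mu-1}\e^{-t}$. By the beta--gamma algebra, in the variable $t=\e^{-2z}$ the invariant measures of \eqref{edge} are $(1-t)^{\mu-1}dt/(2t)$ on $(0,1)$ and $\e^{-t}dt/(2t)$ on $(0,+\infty)$. Hence $\sigma^2=\psi'(\mu)/2$ and $\kappa=\psi(1)-\psi(\mu)/2$, where $\psi$ is the digamma function.

We turn to the correlation. The surface magnetization is
\begin{equation}\label{surf}
m_n=\Big(\sum_{i=0}^{n-1}\e^{-2S_i}\Big)^{-1/2}.
\end{equation}
It equals the ground state expectation of $\hat\sigma_1^z$ when the last spin is frozen to $+1$; see Igl\'oi and Rieger \cite{IR}, who obtained its mean order $n^{-1/2}$ by a random walk argument. We use only the formula \eqref{surf}.

\begin{theorem}[End-to-end correlation]\label{thm-corr}
Assume Condition \ref{crit} and that $h$ and $J$ are independent. Then $a=\lim_{n\to+\infty}\sqrt n\,\E m_n$ exists in $(0,+\infty)$ and
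\[
\E C_n\underset{n\to+\infty}{\sim}\frac{\pi a^2}{2n}.
\]
\end{theorem}

This is the second prediction in \eqref{pred}. The existence of $a$ is a result of a classical type, going back to Kozlov \cite{Kozlov}. The amplitude of $\E C_n$ is non-universal, as stressed in \cite{FY}, but the theorem shows that $\E C_n/(\E m_n)^2$ has the universal limit $\pi/2$.

\section{Preliminary results on the associated Markov chain}\label{sec-prelim}

This section has four parts:
\begin{itemize}
\item Subsection \ref{sec-link}: Exact formulas for $\Delta_n$ and $C_n$, and the killed Markov chain.
\item Subsection \ref{sec-occ}: A bound on occupation times.
\item Subsection \ref{sec-harm}: The harmonic function and the dual invariant measure.
\item Subsection \ref{sec-green}: The Green operator near the two edges.
\end{itemize}
Conditions \ref{crit} and \ref{mom} are in force from Subsection \ref{sec-occ} to the end of Section \ref{sec-gap}.

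\subsection{From the spin chain to a killed Markov chain}\label{sec-link}

Let $D$ be the $n\times n$ bidiagonal matrix with $D_{ii}=h_i$ and $D_{i,i+1}=-J_i$, and let $s_1\leq\dots\leq s_n$ be its singular values. Its inverse is upper triangular, with
\begin{equation}\label{inverse}
(D^{-1})_{ij}=h_j^{-1}\e^{S_{j-1}-S_{i-1}},\qquad i\leq j .
\end{equation}
In particular $s_1\leq\min_jh_j$. Set $P_n=(J_1\cdots J_{n-1})/(h_1\cdots h_n)$. The next lemma comes from the free fermion solution of Lieb, Schultz and Mattis \cite{LSM}; we include the short argument.

\begin{lemma}\label{fermion}
We have $\Delta_n=2s_1$ and
\[
C_n=\frac{2P_n}{\pi}\int_0^{+\infty}\prod_{k=1}^n\Big(1+\frac{t^2}{s_k^2}\Big)^{-1}dt .
\]
\end{lemma}

\begin{proof}
The operators $\gamma_j=\hat\sigma_1^x\cdots\hat\sigma_{j-1}^x\hat\sigma_j^z$ and $\gamma_j'=\hat\sigma_1^x\cdots\hat\sigma_{j-1}^x\hat\sigma_j^y$ are anticommuting self-adjoint involutions, and $H_n=\mathrm i\sum_{j,k}D_{jk}\gamma_j'\gamma_k$. A singular value decomposition of $D$ gives orthogonal transforms $\tilde\gamma,\tilde\gamma'$ of $\gamma,\gamma'$ with $H_n=\sum_ks_k\,\mathrm i\tilde\gamma_k'\tilde\gamma_k$. The operators $\mathrm i\tilde\gamma_k'\tilde\gamma_k$ are commuting involutions with one-dimensional joint eigenspaces. So the eigenvalues of $H_n$ are $\sum_k\pm s_k$, and $\Delta_n=2s_1$.

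In the ground state $\langle\mathrm i\tilde\gamma_k'\tilde\gamma_l\rangle=-\delta_{kl}$, that is, $\langle\mathrm i\gamma_j'\gamma_k\rangle=-(D(D^TD)^{-1/2})_{jk}$. Moreover $\mathrm i\gamma_n'\gamma_1=-\Pi\hat\sigma_1^z\hat\sigma_n^z$, where $\Pi=\hat\sigma_1^x\cdots\hat\sigma_n^x$ fixes the positive ground state. Hence
\[
C_n=h_n\big((D^TD)^{-1/2}\big)_{n1}=\frac{2h_n}{\pi}\int_0^{+\infty}\big((D^TD+t^2)^{-1}\big)_{n1}dt .
\]
By Cramer's rule the last entry is $\prod_{j<n}h_jJ_j/\prod_k(s_k^2+t^2)$. We conclude with $\prod_ks_k=\prod_jh_j$.
\end{proof}

Set $\zeta=-\ln h$ and define a random map of $[-\infty,+\infty)$ into itself by
\begin{equation}\label{defT}
T(x)=\tfrac12\ln\big[(\e^{2x}-\e^{2\zeta})_+\big]-\rho .
\end{equation}
It is continuous and non-decreasing, and $T(x)=-\infty$ exactly when $x\leq\zeta$. Moreover
\begin{equation}\label{push}
T(x)\leq x-\rho\quad\text{for all }x,\qquad T(x)\geq x-\rho-\e^{-2(x-\zeta)}\quad\text{if }x-\zeta\geq1 .
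\end{equation}
Let $\zeta_t$ and $T_t$ be the copies built from $(h_t,J_t)$. Put $\ell(z)=\frac12\ln(1+\e^{2z})$. For $\Gamma\in\R$, the \emph{associated Markov chain} on $[0,+\infty]$ is
\[
Y_t=\ell\big(\Gamma-T_t(\Gamma-Y_{t-1})\big),\qquad t\geq1 .
\]
The state $+\infty$ is absorbing, and $\tau$ is its hitting time. The distance $X_t=\Gamma-Y_t$ to the upper edge satisfies
\begin{equation}\label{chainX}
\e^{-2X_t}=\e^{-2\Gamma}+\e^{-2T_t(X_{t-1})}.
\end{equation}
For a bounded measurable $f$ on $[0,+\infty)$ we set
\[
\Q f(y)=\E\left(f(Y_1);\tau>1\mid Y_0=y\right),\qquad \G=\sum_{t\geq0}\Q^t .
\]
The following identity is the discrete form of the Riccati method used in \cite{Texier}.

\begin{lemma}\label{riccati}
For all $n\geq1$ and $\Gamma\in\R$, we have $\P(\Delta_n>2\e^{-\Gamma})=\Q^n1(0)$.
\end{lemma}

\begin{proof}
Let $\ee=\e^{-\Gamma}$. Then $s_1>\ee$ if and only if all the pivots of the tridiagonal matrix $D^TD-\ee^2$ are positive. They are $d_1=h_1^2-\ee^2$ and $d_{t+1}=h_{t+1}^2+J_t^2-\ee^2-h_t^2J_t^2/d_t$. Writing $d_t=h_t^2-\ee^2u_{t-1}$, we get
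\[
u_0=1,\qquad u_t=1+\frac{J_t^2u_{t-1}}{h_t^2-\ee^2u_{t-1}} .
\]
Thus, with $Y_0=0$, we have $u_t=\e^{2Y_t}$ as long as the pivots are positive, and $\tau$ is the index of the first non-positive pivot.
\end{proof}

\subsection{Occupation times}\label{sec-occ}

In this subsection and the next one, $\zeta$ in \eqref{defT} may be either $-\ln h$ or $0$. Functions on $\R$ are extended by $0$ at $-\infty$. We use the norm
\[
\|r\|_*=\sup_{x\leq0}|r(x)|+\sum_{j\geq0}(1+j)\sup_{x\in[j,j+1]}|r(x)| .
\]

\begin{lemma}\label{occ}
Let $(X_t)_{t\geq0}$ be any process with values in $[-\infty,+\infty)$, adapted to the filtration of $(h_t,J_t)_{t\geq1}$, such that $X_t\leq T_t(X_{t-1})$. Then, with $c$ independent of the process and of $r$,
\[
\E\sum_{t\geq0}|r(X_t)|\leq c\|r\|_* .
\]
The same bound holds for the walk $x-S_t$ killed on entering $(-\infty,0]$. Moreover, for any $L$, $\P(X_t>-\infty)\to0$ as $t\to+\infty$, uniformly over all such processes with $X_0\leq L$.
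\end{lemma}

\begin{proof}
Choose $\delta,M>0$ with $\P(\rho\geq2\delta)>0$ and $\P(\zeta\geq-M)\geq1/2$. By the gambler's ruin estimate \cite[Theorem 5.1.7]{LL}, the walk $S$ reaches $[b,+\infty)$ before $(-\infty,-\delta]$ with probability at least $c/(1+b)$, for any $b>0$. So the following event has probability at least $c/(1+j)$: the walk $S$ stays above $\delta$ from time $1$ until it exceeds $j+1+M$, and the next value of $\zeta$ is at least $-M$.

Let $I\subset[j,j+1]$ be an interval of length at most $\delta$. If $X_0\in I$ and this event occurs, then by \eqref{push} the process is absorbed without returning to $I$. Applying this at the successive visits to $I$, we see that their mean number is at most $c(1+j)$. The same argument works for the killed walk. From $(-\infty,0]$, absorption occurs within a fixed number of steps with probability bounded below, so the mean number of visits to this set is bounded. This proves the inequality.

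Finally, $\P(X_t>-\infty)\leq\P(L-S_{s-1}>\zeta_s\text{ for all }1\leq s\leq t)$. This tends to $0$ because $L-S_{s-1}\leq-M$ for infinitely many $s$, almost surely.
\end{proof}

By \eqref{chainX} the lemma applies to $X_t=\Gamma-Y_t$. In particular, for $\Gamma\geq1$ and $j\geq0$,
\begin{equation}\label{greenbound}
\G\mathbf 1_{[j,j+1]}\leq c\Gamma\qquad\text{and}\qquad\G1\leq c\Gamma^2 .
\end{equation}

\subsection{The harmonic function and the dual invariant measure}\label{sec-harm}

Set $\K g(x)=\E g(T(x))$, $N=|\rho|+|\zeta|$ and $\omega(x)=\e^{-x}+\E(N;N>x/2)$. The function $\omega$ is non-increasing, and $\sum_{j\geq0}(1+j)\omega(j)<+\infty$ by Condition \ref{mom}. Let $\tilde g$ be a Lipschitz function on $\R$ and $g(x)=\min(1,x_+)\tilde g(x)$. Then
\begin{equation}\label{onestep}
|\K g(x)-\E\tilde g(x-\rho)|\leq c\big(|\tilde g(0)|+\operatorname{Lip}\tilde g\big)\,\omega(x),\qquad x\geq4 .
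\end{equation}
Indeed, on $\{N\leq x/2\}$ we have $T(x)\geq1$ and $|T(x)-x+\rho|\leq\e^{-x}$ by \eqref{push}. On the complement, $|g(T(x))|$ and $|\tilde g(x-\rho)|$ are at most $c(|\tilde g(0)|+\operatorname{Lip}\tilde g)N$.

Let $\mathcal V$ be the space of $d$-periodic Lipschitz functions in the arithmetic case, and the space of constant functions otherwise. For $v\in\mathcal V$ set
\[
g_v(x)=\min(1,x_+)(x+v(x)),\qquad r_v=\K g_v-g_v .
\]
The function $r_v$ is continuous on $[-\infty,+\infty)$ and bounded on $[-\infty,4]$. Since $\E(x-\rho+v(x-\rho))=x+v(x)$, the bound \eqref{onestep} gives $\|r_v\|_*<+\infty$.

\begin{lemma}\label{harm}
There is a continuous non-decreasing function $V$ on $[-\infty,+\infty)$, with $V(-\infty)=0$, which has the following properties.
\begin{enumerate}
\item $\K V=V$, the function $V(x)-x_+$ is bounded, and $V-g_v=\sum_{t\geq0}\K^tr_v$ for every $v\in\mathcal V$.
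\item For every $\eta\in(0,1)$ there is $v\in\mathcal V$ such that, as $x\to+\infty$,
\[
v(x-\eta)-\eta+o(1)\leq V(x)-x\leq v(x)+o(1).
\]
In the non-arithmetic case $V(x)-x$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\K^tg_v=g_v+\sum_{s<t}\K^sr_v$. By Lemma \ref{occ} and the Markov property, the series $\sum_s\K^sr_v$ is bounded and converges uniformly on each $[-\infty,L]$. So $\K^tg_v$ converges to a continuous function. The limit $V$ does not depend on $v$, because $g_v-g_0$ is bounded and the chain is absorbed almost surely. It is non-decreasing because $g_0$ and $T$ are, and $\K V=V$ by dominated convergence. This proves (1).

For (2) we smooth $V$ and compare it with the free walk, as is done for the first order in \cite{BBD}. Let $\bar V(x)=\eta^{-1}\int_0^\eta V(x+s)\,ds$. The function $R(x)=\bar V(x)-x_+$ is bounded and Lipschitz. For $x\geq4$,
\[
\bar V(x)=\E\Big(\eta^{-1}\int_0^\eta V(T(x+s))\,ds\Big).
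\]
On $\{N\leq x/2\}$ the variable in parentheses lies between $\bar V(x-\rho-\e^{-x})$ and $\bar V(x-\rho)$. On the complement, both it and $\bar V(x-\rho)$ are at most $cN$. Since also $0\leq\E(x-\rho)_+-x\leq\omega(x)$, we get $|\E R(x-\rho)-R(x)|\leq c\,\omega(x)$. Let $x\geq L\geq4$, with $L$ an integer, and let $\tau'$ be the first time at which $x-S_t<L$. By optional stopping and Lemma \ref{occ},
\begin{equation}\label{cauchy}
|R(x)-\E R(x-S_{\tau'})|\leq c\sum_{j\geq L}(1+j)\omega(j).
\end{equation}
The ladder heights of $S$ have finite mean. By the renewal theorem, the overshoot of $S$ above $x-L$ converges in law as $x\to+\infty$; in the arithmetic case this holds along each coset of $d\mathbb Z$ (see \cite[Chapter VIII]{Asm}). The right side of \eqref{cauchy} is small for large $L$. So $R(x)$ converges, in the arithmetic case along each coset. As $R$ is Lipschitz, $R(x)-v(x)\to0$ for some $v\in\mathcal V$. The inequalities in (2) follow from $\bar V(x-\eta)\leq V(x)\leq\bar V(x)$. In the non-arithmetic case $v$ is constant and $\eta$ is arbitrary, so $V(x)-x$ converges.
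\end{proof}

For real $z$ and $x$ we have the duality
\[
\tfrac12\ln\big(\e^{2(z+\rho)}+\e^{2\zeta}\big)<x\quad\Longleftrightarrow\quad z<T(x).
\]
So $\K V=V$ means that the measure $dV$ is invariant for the corresponding chain in \eqref{edge}. In the variable $\e^{2z}$ this chain is an affine recursion, to which the following result applies.

\begin{proposition}[Babillot, Bougerol and Elie \cite{BBE}; see also \cite{Brof}]\label{bbe}
Let $(\mathsf A,\mathsf B)$ take values in $(0,+\infty)\times\R$. Assume that $\E\ln\mathsf A=0$, $\P(\mathsf A=1)<1$, $\P(\mathsf Aw+\mathsf B=w)<1$ for every $w$, and $\E(|\ln\mathsf A|+(\ln|\mathsf B|)_+)^{2+\ee}<+\infty$ for some $\ee>0$. Then the chain $w\mapsto\mathsf Aw+\mathsf B$ has a unique invariant Radon measure on $\R$, up to a constant factor.
\end{proposition}

Here $\mathsf A=\e^{2\rho}$ and $\mathsf B=\e^{2\zeta}>0$. There is no fixed point because $\rho$ takes both signs. Thus $V_0$ and $V_1$ of Section \ref{sec-results} are well defined: they are the functions $V$ for $\zeta=0$ and $\zeta=-\ln h$. We write $\nu=dV_0$. This measure is carried by $[0,+\infty)$, is invariant for $y\mapsto\ell(y+\rho)$, and satisfies $\nu([j,j+1])\leq c$.

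\subsection{The Green operator near the two edges}\label{sec-green}

From now on $\zeta=-\ln h$ and $X_t=\Gamma-Y_t$.

\begin{lemma}[Upper edge]\label{top}
Let $v\in\mathcal V$ and $R_\Gamma(x)=\E(\sum_{t\geq0}r_v(X_t)\mid X_0=x)$ for $x\leq\Gamma$. Then $|R_\Gamma|\leq c$ and, as $x\to+\infty$ with $\Gamma\geq x$,
\[
\liminf\,(V_1-g_v)(x)\leq\liminf R_\Gamma(x)\leq\limsup R_\Gamma(x)\leq\limsup\,(V_1-g_v)(x).
\]
\end{lemma}

\begin{proof}
The bound is Lemma \ref{occ}. Suppose that $\Gamma\to+\infty$ and $X_0\to x\in\R$. By \eqref{chainX}, $X_t\to T_t\circ\dots\circ T_1(x)$ for each $t$, so $\E r_v(X_t)\to\K^tr_v(x)$. The tails of the series are uniformly small by Lemma \ref{occ}. Therefore $R_\Gamma\to V_1-g_v$ uniformly on compact sets.

Now let $L\geq4$ be an integer and $X_0=x>2L$, and let $\tau'$ be the first time at which $X_t\leq2L$. By \eqref{push} and \eqref{chainX}, a step from $x'\in[2L,\Gamma]$ with $N\leq x'/4$ ends above $3x'/4-2\geq L$. Lemma \ref{occ} then gives
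\[
\P(X_{\tau'}<L)+\E\sum_{t<\tau'}|r_v(X_t)|\leq c\sum_{j\geq2L}(1+j)\big(\P(N>j/4)+\omega(j)\big)=:\ee_L,
\]
and $\ee_L\to0$ as $L\to+\infty$. By the strong Markov property,
\[
\inf_{[L,2L]}R_\Gamma-c\ee_L\leq R_\Gamma(x)\leq\sup_{[L,2L]}R_\Gamma+c\ee_L .
\]
Let first $x$ and $\Gamma$, and then $L$, tend to infinity.
\end{proof}

\begin{lemma}[Lower edge]\label{bottom}
Let $\Gamma\to+\infty$ along a sequence. Let $f_\Gamma$ be measurable functions on $[0,+\infty)$ with $\sum_j\sup_\Gamma\sup_{[j,j+1]}|f_\Gamma|<+\infty$, which converge locally uniformly to a continuous $f$ with $\nu(f)=0$. Then $\sup_y|\G f_\Gamma(y)|=o(\Gamma)$.
\end{lemma}

\begin{proof}
Take any points $y_\Gamma$ and consider the measures $\mu_\Gamma(B)=\Gamma^{-1}\G\mathbf 1_B(y_\Gamma)$. By \eqref{greenbound}, $\mu_\Gamma([j,j+1])\leq c$. Along a subsequence $\mu_\Gamma$ converges vaguely to a Radon measure $\mu$, and then $\mu_\Gamma(f_\Gamma)\to\mu(f)$.

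Let $g$ be continuous with support in $[0,L]$. We have $\mu_\Gamma(g)-\mu_\Gamma(\Q g)=g(y_\Gamma)/\Gamma\to0$. Moreover $\Q g(y)\to\E g(\ell(y+\rho))$ locally uniformly, and $|\Q g(y)|\leq\|g\|_\infty\P(\rho\leq L-y)$, which is non-increasing and integrable on $[0,+\infty)$. So $\mu$ is invariant for $y\mapsto\ell(y+\rho)$. By Proposition \ref{bbe} it is a multiple of $\nu$, possibly zero, and $\mu(f)=0$.
\end{proof}

\section{Proofs for the energy gap}\label{sec-gap}

Theorems \ref{thm-gap} and \ref{thm-small} will follow from four lemmas. We set
\[
A=\frac{\pi^2\sigma^2}{8}\qquad\text{and}\qquad\beta=\frac{\E\rho^3}{6\sigma^2}.
\]
The effect of the reflection is measured by the operator
\[
\Lambda p(y)=\E\big(p(\ell(y+\rho))-p(y+\rho)\big),\qquad y\geq0 .
\]
Let $W(z)=\e^{-z}$ for $z\geq0$ and $W(z)=(1+|z|)^2$ for $z<0$. This function is non-increasing, and $\int_z^{\ell(z)}(1+|s|)\,ds\leq cW(z)$. So, if $p$ is locally Lipschitz with $|p'(z)|\leq c(1+|z|)$, then
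\begin{equation}\label{domW}
|\Lambda p(y)|\leq c\,\E W(y+\rho),\qquad\text{where}\quad\sum_{j\geq0}\E W(j+\rho)\leq c\,\E(1+|\rho|)^3<+\infty .
\end{equation}
Since $\ell(z)>z$, we have $\nu(\Lambda p)>0$ for $p(z)=z$. Hence, for $v\in\mathcal V$ and $\Gamma\in\R$, there is a unique real number $\kappa_v(\Gamma)$ such that
\begin{equation}\label{defkappa}
\nu(\Lambda p_\Gamma)=0,\qquad\text{where}\quad p_\Gamma(z)=-\frac{z^2}{2}+\big(\beta+v(\Gamma-z)-\kappa_v(\Gamma)\big)z .
\end{equation}
In the arithmetic case $\kappa_v$ is $d$-periodic, and it is continuous by dominated convergence. In both cases the definition shows that
\begin{equation}\label{shift}
\kappa_{v_\eta}(\Gamma)=\kappa_v(\Gamma-\eta)-\eta,\qquad\text{where}\quad v_\eta(x)=v(x-\eta)-\eta .
\end{equation}

\begin{lemma}\label{const}
In the non-arithmetic case, $\kappa_v=b_0+v-\beta$ for every constant $v$.
\end{lemma}

\begin{proof}
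Let $p$ be a polynomial of degree at most $2$. By Fubini's theorem and the invariance of $\nu$,
\[
\nu(\Lambda p)=\int_\R p'(s)\big(\E V_0(s-\rho)-V_0(s)\big)ds,
\]
and the integral converges absolutely by \eqref{domW}. Write $V_0(s)=(s+b_0)_++\epsilon(s)$, where $\epsilon$ is bounded and tends to $0$ at $\pm\infty$. Let $k(t)=\E(t-\rho)_+-t_+\geq0$. Taylor's formula reads $\int f''k=\E f(\rho)-f(0)$. So the term $(s+b_0)_+$ contributes
\begin{equation}\label{contrib}
\int_\R p'(t-b_0)k(t)\,dt=\frac{\sigma^2}{2}p'(-b_0)+\frac{\E\rho^3}{6}p'' ,
\end{equation}
again with absolute convergence. Let $f_L(s)=p'(s)\chi_0(s/L)$, where $\chi_0$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. The term $\epsilon$ contributes the limit, as $L\to+\infty$, of
\[
\int_\R f_L(s)\big(\E\epsilon(s-\rho)-\epsilon(s)\big)ds=\int_\R f_L''(s)\,(\epsilon*k)(s)\,ds .
\]
This limit is $0$, because $f_L''$ vanishes on $[-L,L]$, $\int|f_L''|\leq c$, and $\epsilon*k$ tends to $0$ at $\pm\infty$. For $p=p_\Gamma$ the right side of \eqref{contrib} is $\frac{\sigma^2}{2}(b_0+\beta+v-\kappa_v)-\beta\sigma^2$, and the lemma follows.
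\end{proof}

For $v\in\mathcal V$ and large $\Gamma$, set
\[
\theta=\frac{\pi}{2(\Gamma+\kappa_v(\Gamma))},\qquad\lambda=1-\frac{\sigma^2\theta^2}{2}.
\]
We call $v$ an \emph{upper profile} if $\limsup_{x\to+\infty}(V_1-g_v)(x)\leq0$, and a \emph{lower profile} if $\liminf_{x\to+\infty}(V_1-g_v)(x)\geq0$. The next lemma is the main step.

\begin{lemma}[Approximate eigenfunction]\label{eigen}
Let $v\in\mathcal V$. There are functions $\Phi=\Phi_\Gamma$ on $[0,+\infty)$ such that, as $\Gamma\to+\infty$, uniformly in $y\geq0$ and $l\geq1$,
\[
\Phi(y)=\cos\Big(\frac\pi2\min\big(y/\Gamma,1\big)\Big)+o(1),\qquad|\Q^l\Phi(y)-\lambda^l\Phi(y)|\leq\frac c\Gamma .
\]
With the same uniformity, $(\Q^l\Phi-\lambda^l\Phi)_+=o(1/\Gamma)$ if $v$ is an upper profile, and $(\lambda^l\Phi-\Q^l\Phi)_+=o(1/\Gamma)$ if $v$ is a lower profile.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $\chi(t)=t\cos t$ on $[-1,2]$. For $y\in\R$ define
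\begin{align*}
\tilde\varphi(y)&=\cos\theta y+\beta\theta\chi(\theta y)+\theta\big(v(\Gamma-y)-\kappa_v(\Gamma)\big)\sin\theta y,\\
\varphi(y)&=\min\big(1,(\Gamma-y)_+\big)\,\tilde\varphi(y).
\end{align*}
Then
\begin{equation}\label{deriv}
|\tilde\varphi|\leq c,\qquad|\tilde\varphi'(y)|\leq c\min\big(\theta,\theta^2(1+|y|)\big).
\end{equation}
Expanding at $0$, and at $\Gamma$ with $\theta\Gamma=\pi/2-\theta\kappa_v(\Gamma)$, we find that, locally uniformly in $z$ and $x$,
\begin{equation}\label{limits}
\theta^{-2}(\tilde\varphi(z)-1)-p_\Gamma(z)\to0,\qquad\theta^{-1}\tilde\varphi(\Gamma-x)\to x+v(x).
\end{equation}

\emph{The free walk.} Uniformly in $y\in[0,\Gamma]$, Taylor's formula and Condition \ref{mom} give
\begin{align*}
\E\cos\theta(y+\rho)&=\lambda\cos\theta y+\beta\sigma^2\theta^3\sin\theta y+o(\theta^3),\\
\E\chi(\theta(y+\rho))&=\lambda\chi(\theta y)-\sigma^2\theta^2\sin\theta y+O(\theta^3),\\
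\E\sin\theta(y+\rho)&=\lambda\sin\theta y+O(\theta^3).
\end{align*}
The second line uses $\chi''(t)=-\chi(t)-2\sin t$ on $[0,2]$. Since $v(\Gamma-y-\rho)=v(\Gamma-y)$, we obtain
\begin{equation}\label{bulk}
\E\tilde\varphi(y+\rho)=\lambda\tilde\varphi(y)+o(\theta^3),\qquad0\leq y\leq\Gamma .
\end{equation}
We now estimate $r=\Q\varphi-\lambda\varphi$. The event $\{N>\Gamma/8\}$ has probability $o(\theta^3)$, so it contributes $o(\theta^3)$ to the expectations below.

\emph{The lower half.} Let $y\leq\Gamma/2$. On $\{N\leq\Gamma/8\}$ we have $|Y_1-\ell(y+\rho)|\leq\e^{-\Gamma/2}$ and $Y_1\leq\Gamma-1$, by \eqref{push}. With \eqref{bulk} this gives
\[
r(y)=\theta^2r^-_\Gamma(y)+o(\theta^3),\qquad\text{where}\quad r_\Gamma^-=\theta^{-2}\mathbf 1_{[0,\Gamma/2]}\Lambda\tilde\varphi .
\]
By \eqref{deriv}, the bound \eqref{domW} holds for $r^-_\Gamma$, uniformly in $\Gamma$. Any sequence $\Gamma\to+\infty$ has a subsequence along which $p_\Gamma$ converges locally uniformly to some $p_{\Gamma_0}$: in the arithmetic case let $\Gamma$ converge modulo $d$, and otherwise $p_\Gamma$ does not depend on $\Gamma$. Along it, $r_\Gamma^-\to\Lambda p_{\Gamma_0}$ locally uniformly, by \eqref{limits} and dominated convergence. By \eqref{defkappa} and Lemma \ref{bottom},
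\begin{equation}\label{lowerhalf}
\sup_y|\G r_\Gamma^-(y)|=o(\Gamma).
\end{equation}

\emph{The upper half.} Let $y>\Gamma/2$ and $x=\Gamma-y$. Put $\tilde g(x)=\theta^{-1}\tilde\varphi(\Gamma-x)$ and $g(x)=\theta^{-1}\varphi(\Gamma-x)$. By \eqref{deriv} and \eqref{limits}, $|\tilde g(0)|+\operatorname{Lip}\tilde g\leq c$. On $\{N\leq\Gamma/8\}$ we have $z:=\Gamma-T(x)\geq\Gamma/4$, so that $\ell(z)-z\leq\e^{-\Gamma/2}$ if $z$ is finite. With \eqref{bulk} this gives
\[
r(y)=\theta r_\Gamma^+(x)+o(\theta^3),\qquad\text{where}\quad
r_\Gamma^+(x)=\begin{cases}\K g(x)-\lambda g(x),&x<4,\\ \K g(x)-\E\tilde g(x-\rho),&4\leq x<\Gamma/2,\\0,&x\geq\Gamma/2.\end{cases}
\]
By \eqref{limits} and dominated convergence, $r_\Gamma^+\to r_v$ uniformly on each $(-\infty,L]$. By \eqref{onestep}, $|r_\Gamma^+(x)|\leq c\,\omega(x)$ for $x\geq4$. Hence
\begin{equation}\label{upperhalf}
\|r_\Gamma^+-r_v\|_*\to0 .
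\end{equation}

\emph{The correction.} We have shown that $r(y)=\theta^2r_\Gamma^-(y)+\theta r^+_\Gamma(\Gamma-y)+o(\theta^3)$, uniformly in $y\geq0$. Let $U=\G r$. By \eqref{lowerhalf}, \eqref{upperhalf}, Lemma \ref{occ} and \eqref{greenbound}, uniformly in $y\geq0$,
\[
U(y)=\theta R_\Gamma(\Gamma-y)+o(\theta).
\]
In particular $|U|\leq c\theta$. Set $\Phi=\varphi+U$; the first assertion follows. Since $\Q U=U-r$, we have $\Q\Phi-\lambda\Phi=(1-\lambda)U$, and so
\[
\Q^l\Phi-\lambda^l\Phi=(1-\lambda)\sum_{t<l}\lambda^{l-1-t}\Q^tU .
\]
The modulus of this sum is at most $c\theta^3\G1\leq c/\Gamma$.

Let $v$ be an upper profile and $\ee>0$. By Lemma \ref{top} there is $L$ such that $U\leq\ee\theta+c\theta\mathbf 1_{[\Gamma-L,+\infty)}$ for large $\Gamma$. By Lemma \ref{occ},
\[
\Q^l\Phi-\lambda^l\Phi\leq(1-\lambda)\G U_+\leq c\theta^3\big(\ee\Gamma^2+(1+L)^2\big).
\]
As $\ee$ is arbitrary, the positive part is $o(1/\Gamma)$. Lower profiles are treated in the same way.
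\end{proof}

Let $\Psi_t(s)$ be the probability that a reflected Brownian motion of variance $\sigma^2$, started at $s\geq0$, stays below $1$ up to time $t>0$. It is continuous in $s$ and vanishes for $s\geq1$. For $s\leq1$,
\begin{equation}\label{series}
\Psi_t(s)=\frac4\pi\sum_{k\geq0}\frac{(-1)^k}{2k+1}\e^{-(2k+1)^2At}\cos\frac{(2k+1)\pi s}{2}.
\end{equation}

\begin{lemma}\label{diffusive}
If $\Gamma\to+\infty$ and $l/\Gamma^2\to t_0\in(0,+\infty)$, then $\sup_{y\geq0}|\Q^l1(y)-\Psi_{t_0}(y/\Gamma)|\to0$.
\end{lemma}

\begin{proof}
We may assume that $y/\Gamma$ converges in $[0,+\infty]$. Let $\hat Y_0=Y_0=y$ and $\hat Y_t=(\hat Y_{t-1}+\rho_t)_+$, so that $Y_t\geq\hat Y_t$. Fix $\delta>0$. With probability tending to $1$ we have $\max_{t\leq l}|\zeta_t|\leq\delta\Gamma$, and we work on this event.

If $\tau>l$, then $\max_{t<l}\hat Y_t\leq(1+\delta)\Gamma$. Conversely, suppose that $t\leq l$ and $Y_s\leq(1-2\delta)\Gamma$ for all $s<t$. By \eqref{push}, for large $\Gamma$,
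\[
\e^{2Y_t}\leq\exp\big(2l\e^{-2\delta\Gamma}\big)\Big(\e^{2(y+S_t)}+\sum_{s=1}^t\e^{2(S_t-S_s)}\Big)\leq2(l+1)\e^{2\hat Y_t},
\]
so that $Y_t\leq\hat Y_t+\delta\Gamma$. By induction, $\max_{t<l}\hat Y_t\leq(1-3\delta)\Gamma$ implies $\tau>l$. We apply Donsker's theorem to $\hat Y$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{iterate}
Let $\Gamma\to+\infty$, $n/\Gamma^2\to+\infty$ and $n=O(\Gamma^3)$. If $v$ is an upper profile, then
\[
\Q^n1(0)\leq\Big(\frac4\pi+o(1)\Big)\exp\Big(-\frac{An}{(\Gamma+\kappa_v(\Gamma))^2}\Big).
\]
If $v$ is a lower profile, the reverse inequality holds.
\end{lemma}

\begin{proof}
Fix $\ee\in(0,1/4)$. Choose $t_0$ so large that, for $t=t_0$, the terms $k\geq1$ contribute at most $\ee\e^{-At_0}/2$ to \eqref{series}. Put $j_0=\lfloor n/(t_0\Gamma^2)\rfloor$, so that $j_0\to+\infty$ and $j_0=O(\Gamma)$. Take $l=\lfloor n/j_0\rfloor$ for the upper bound and $l=\lceil n/j_0\rceil$ for the lower bound. Then $l/\Gamma^2\to t_0$ and $\lambda^l\to\e^{-At_0}$. Since $|j_0l-n|\leq j_0$ and $n\theta^4\to0$,
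\begin{equation}\label{lambdan}
\lambda^{j_0l}\sim\exp\Big(-\frac{An}{(\Gamma+\kappa_v(\Gamma))^2}\Big).
\end{equation}
By Lemmas \ref{eigen} and \ref{diffusive}, $|\Q^l1-\frac4\pi\lambda^l\Phi|\leq\ee\lambda^l$ for large $\Gamma$. Set
\[
u_j=\lambda^{-jl}\Q^{jl}1(0),\qquad w_j=\lambda^{-jl}\Q^{jl}\Phi(0).
\]
Then $u_0=1$, $w_0\to1$, and
\[
\Big|u_{j+1}-\frac4\pi w_j\Big|\leq\ee u_j,\qquad|w_{j+1}-w_j|\leq\frac c\Gamma u_j .
\]
Since $4/\pi+2\ee<2$, induction gives $0\leq u_j\leq2w_j$ for all $j$, when $\Gamma$ is large.

For an upper profile, Lemma \ref{eigen} now gives $w_{j+1}\leq(1+o(1/\Gamma))w_j$, uniformly in $j$. As $j_0=O(\Gamma)$, we get $w_{j_0-1}\leq1+o(1)$ and $u_{j_0}\leq4/\pi+2\ee+o(1)$. For a lower profile we get in the same way $u_{j_0}\geq4/\pi-2\ee-o(1)$. We conclude by \eqref{lambdan}, since $\Q^t1(0)$ is non-increasing in $t$ and $\ee$ is arbitrary.
\end{proof}

\textbf{Proof of Theorem \ref{thm-small}.}
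We combine Lemmas \ref{riccati} and \ref{iterate}. In the non-arithmetic case the constant $v=b_1$ is both an upper and a lower profile, and $\kappa_v=\kappa$ by Lemma \ref{const}. In the arithmetic case Lemma \ref{harm} provides an upper profile $v$ and a lower profile $v_\eta$. The functions $\kappa_v$ and $\kappa_{v_\eta}$ are bounded and $n=O(\Gamma^3)$, so both exponents equal $-An/\Gamma^2+O(1)$. \qed

\medskip

\textbf{Proof of Theorem \ref{thm-gap}.}
The function $F_n(\Gamma)=\P(\Delta_n>2\e^{-\Gamma})$ is non-decreasing, and
\[
\E\Delta_n^q=2^qq\int_\R\e^{-q\Gamma}F_n(\Gamma)\,d\Gamma .
\]
On $(0,+\infty)$ the function $q\Gamma+An/\Gamma^2$ is minimal at $\Gamma_*=(2An/q)^{1/3}=t_n/q$. Its value there is $3t_n/2$ and its second derivative is $3q^2/t_n$.

We first discard the tails. Since $s_1\leq\min_jh_j$, we have $F_n(\Gamma)\leq(\e^{\alpha\Gamma}\E h^\alpha)^n$. So, for a large fixed $L$, the integral over $(-\infty,-L]$ is $O(\e^{-n})$. The integral over $[-L,\Gamma_*/2]$ is at most $cF_n(\Gamma_*/2)\leq c\e^{-2t_n}$, by Theorem \ref{thm-small}. The integral over $[2\Gamma_*,+\infty)$ is at most $c\e^{-2t_n}$ as well.

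Fix $\eta\in(0,1)$ and let $v$ be given by Lemma \ref{harm} for $V_1$. Lemma \ref{iterate} applies to the upper profile $v$ and to the lower profile $v_\eta$, uniformly in $\Gamma\in[\Gamma_*/2,2\Gamma_*]$. On this interval, uniformly,
\[
\frac{An}{(\Gamma+\kappa_v(\Gamma))^2}=\frac{An}{\Gamma^2}-q\kappa_v(\Gamma)\Big(\frac{\Gamma_*}{\Gamma}\Big)^3+o(1).
\]
We apply Laplace's method. Its window has width of order $\sqrt{\Gamma_*}$, which tends to infinity and is $o(\Gamma_*)$. So the periodic or constant factor $\e^{q\kappa_v(\Gamma)}$ may be replaced by its mean value $K(\eta)\in(0,+\infty)$. By \eqref{shift}, the mean value for $v_\eta$ is $\e^{-q\eta}K(\eta)$. Consequently all limit points of
\[
\E\Delta_n^q\Big/\Big(2^qq\cdot\frac4\pi\sqrt{\frac{2\pi t_n}{3q^2}}\;\e^{-3t_n/2}\Big)
\]
lie in $[\e^{-q\eta}K(\eta),K(\eta)]$. As $\eta$ is arbitrary, this ratio converges to some $K_q\in(0,+\infty)$. In the non-arithmetic case we may use $v=b_1$ for both bounds, which gives $K_q=\e^{q\kappa}$. \qed

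\section{Proofs for the end-to-end correlation}\label{sec-corr}

In this section the hypotheses are those of Theorem \ref{thm-corr}. Since $h$ and $J$ are independent, Condition \ref{crit} implies that $\ln h$ and $\ln J$ are square integrable. For $y\geq0$ let
\[
\mathcal A_{y,k}=\{y+S_i\geq0\text{ for all }i\leq k\}.
\]
Let $\mathcal S_k\in C[0,1]$ be the piecewise linear path with $\mathcal S_k(i/k)=S_i/(\sigma\sqrt k)$, and let $M$ be a Brownian meander on $[0,1]$. We need the following known facts.

\begin{proposition}\label{known}
Let $y,z\geq0$.
\begin{enumerate}
\item $\P(\mathcal A_{y,k})\leq c(1+y)/\sqrt k$, and $\sqrt k\,\P(\mathcal A_{y,k})$ converges to some $H(y)>0$.
\item $\P(\mathcal A_{y,k},\,y+S_k\leq z)\leq c(1+y)(1+z)^2k^{-3/2}$.
\item Conditionally on $\mathcal A_{y,k}$, the path $\mathcal S_k$ converges in law to $M$.
\item For $0<x<r$, $\P(M_1\in dx,\,\max M<r)=f_r(x)\,dx$, where
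\[
f_r(x)=\sum_{j\in\mathbb Z}(x+2jr)\e^{-(x+2jr)^2/2}.
\]
\end{enumerate}
\end{proposition}

For (1) and (3) see \cite{Kozlov,Bolt} and \cite[Section 2]{AGKV}; for (2) see \cite[Section 2]{AS}; for (4) see \cite{DI}. The proof of the next lemma follows the truncation scheme used for critical branching processes in \cite{GK} and \cite[Section 4]{GLL}.

\begin{lemma}\label{weighted}
There is $a\in(0,+\infty)$ such that, for every bounded Lipschitz function $F$ on $C[0,1]$,
\[
\lim_{k\to+\infty}\sqrt k\,\E\big(m_{k+1}F(\mathcal S_k)\big)=a\,\E F(M).
\]
\end{lemma}

\begin{proof}
Since $m_{k+1}\leq\exp(\min_{i\leq k}S_i)$, point (1) of Proposition \ref{known} gives
\[
\E(m_{k+1};\mathcal A_{y,k}^c)\leq\sum_{j\geq0}\e^{-y-j}\P(\mathcal A_{y+j+1,k})\leq\frac{c(1+y)\e^{-y}}{\sqrt k}.
\]
By the Markov property and points (1) and (2), $\E(\e^{-2S_i};\mathcal A_{y,k})\leq c_y\,i^{-3/2}(k-i+1)^{-1/2}$ for $1\leq i\leq k$. Hence, for $0\leq l<k$,
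\begin{equation}\label{tailsum}
0\leq\E(m_{l+1}-m_{k+1};\mathcal A_{y,k})\leq\sum_{i=l+1}^k\E(\e^{-2S_i};\mathcal A_{y,k})\leq\frac{c_y}{\sqrt{(l+1)k}} .
\end{equation}
By the Markov property at time $l$, points (1) and (3), and dominated convergence,
\[
\sqrt k\,\E\big(m_{l+1}F(\mathcal S_k);\mathcal A_{y,k}\big)\to a_{y,l}\,\E F(M),\qquad a_{y,l}=\E\big(m_{l+1}H(y+S_l);\mathcal A_{y,l}\big).
\]
Therefore
\[
\limsup_{k\to+\infty}\Big|\sqrt k\,\E\big(m_{k+1}F(\mathcal S_k)\big)-a_{y,l}\,\E F(M)\Big|\leq\|F\|_\infty\Big(c(1+y)\e^{-y}+\frac{c_y}{\sqrt{l+1}}\Big).
\]
The right side is small if we take first $y$ and then $l$ large. The case $F=1$ shows that $\sqrt k\,\E m_{k+1}$ has a finite limit $a$, and that $a_{y,l}$ is then close to $a$. The general case follows. Finally, \eqref{tailsum} with $y=l=0$ gives $\E(m_{k+1}^{-2}\mid\mathcal A_{0,k})\leq c$. By Jensen's inequality $\E(m_{k+1}\mid\mathcal A_{0,k})$ is bounded below, so $a>0$.
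\end{proof}

Let $M'$ be an independent copy of $M$, and set
\[
Z=\max(\max M,\max M')-M_1-M_1' .
\]

\begin{lemma}\label{meanders}
We have $\P(Z=0)=0$ and $\P(Z<0)=\pi/4$.
\end{lemma}

\begin{proof}
The first claim holds because $M_1$ and $M_1'$ have densities and the two meanders are independent. By Poisson summation,
\[
f_r(x)=\sqrt{\frac\pi2}\,\sum_{j\geq1}\frac{2j\pi}{r^2}\sin\Big(\frac{j\pi x}{r}\Big)\e^{-j^2\pi^2/(2r^2)}.
\]
By the orthogonality of the sines, for any $L>0$,
\begin{align*}
\P(Z<0,\,M_1+M_1'\leq L)&=\int_0^L\int_0^rf_r(x)f_r(r-x)\,dx\,dr\\
&=\frac\pi2\int_0^L\sum_{j\geq1}(-1)^{j+1}\frac{2j^2\pi^2}{r^3}\e^{-j^2\pi^2/r^2}dr
=\frac\pi2\sum_{j\geq1}(-1)^{j+1}\e^{-j^2\pi^2/L^2}.
\end{align*}
By Poisson summation again, the last sum tends to $1/2$ as $L\to+\infty$.
\end{proof}

\textbf{Proof of Theorem \ref{thm-corr}.}
The existence of $a$ is Lemma \ref{weighted}. Introduce the dual walk, read from the right end of the chain:
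\[
S_k'=\sum_{i=1}^k\ln(J_{n-i}/h_{n-i+1}),\qquad0\leq k<n .
\]
It has the same law as $(S_k)_{k<n}$. We have
\begin{equation}\label{dualwalk}
S_{j-1}+S'_{n-j}=\ln P_n+\ln h_j,\qquad 1\leq j\leq n,
\end{equation}
so that \eqref{inverse} becomes $(D^{-1})_{ij}=P_n\e^{-S_{i-1}}\e^{-S'_{n-j}}$ for $i\leq j$. Let $k=\lfloor n/2\rfloor$ and $m'=(\sum_{i=0}^{n-k-1}\e^{-2S_i'})^{-1/2}$. The variable $m'$ is independent of $m_k$ and has the law of $m_{n-k}$.

The block $i\leq k<j$ of $D^{-1}$ has rank one, and its squared norm is $B=P_n^2(m_km')^{-2}$. Hence $s_1^{-2}\geq B$ and $\sum_js_j^{-2}=(1+\delta_n)B$, where
\[
\delta_n=(m_km')^2\Big(\sum_{i\leq j\leq k}+\sum_{k<i\leq j}\Big)\e^{-2S_{i-1}-2S'_{n-j}} .
\]
It follows that
\[
1+(1+\delta_n)t^2\leq\prod_j\Big(1+\frac{t^2}{Bs_j^2}\Big)\leq(1+t^2)\,\e^{\delta_nt^2}.
\]
After a change of variable, Lemma \ref{fermion} gives
\begin{equation}\label{ratio}
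\frac2\pi\int_0^{+\infty}\frac{\e^{-\delta_nt^2}}{1+t^2}\,dt\leq\frac{C_n}{m_km'}\leq\frac1{\sqrt{1+\delta_n}} .
\end{equation}

Let $\hat\P$ be the probability with density $m_km'/\E(m_km')$ with respect to $\P$. By Lemma \ref{weighted}, under $\hat\P$ the paths $(S_i)_{i<k}$ and $(S_i')_{i<n-k}$, rescaled in time and divided by $\sigma\sqrt{n/2}$, converge jointly in law to $(M,M')$. Meanders are non-negative, so $\ln(m_km')=o(\sqrt n)$ in $\hat\P$-probability.

The same holds for $\max_j|\ln h_j|$ and for $\ln J_k$. Indeed, for $j<k$ we have $m_k\leq m_j$, and $m_j$ is independent of $h_j$. Thus, for any $\ee>0$,
\[
\hat\P\Big(\max_{j<k}|\ln h_j|>\ee\sqrt n\Big)\leq\frac{\sum_{j<k}\E m_j}{\E m_k}\,\P(|\ln h|>\ee\sqrt n)\leq cn\,\P(|\ln h|>\ee\sqrt n)\to0 .
\]
The indices $j\geq k+2$ are symmetric, and $h_k$, $h_{k+1}$, $J_k$ keep their laws under $\hat\P$.

By \eqref{dualwalk}, $\ln P_n=S_{k-1}+S'_{n-k-1}+o(\sqrt n)$ in $\hat\P$-probability, and
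\[
-S_{i-1}-S'_{n-j}=S_{j-1}-S_{i-1}-\ln(P_nh_j)=S'_{n-i}-S'_{n-j}-\ln(P_nh_i).
\]
We use the first form when $j\leq k$ and the second when $i>k$. The sum defining $\delta_n$ has at most $n^2$ terms, and the largest rise of a meander is its maximum. So $(\ln\delta_n)/(\sigma\sqrt{2n})$ converges in law to $Z$ under $\hat\P$. By \eqref{ratio} and Lemma \ref{meanders},
\[
\frac{\E C_n}{\E m_k\,\E m_{n-k}}=\hat\E\Big(\frac{C_n}{m_km'}\Big)\underset{n\to+\infty}{\longrightarrow}\P(Z<0)=\frac\pi4 .
\]
Since $\E m_k\,\E m_{n-k}\sim2a^2/n$, the theorem is proved. \qed

\end{document}
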